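\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thmi}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defii}[thmi]{Definition}
\newtheorem{remi}[thmi]{Remark}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exo}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Gg}{\mathcal G}
\newcommand{\cs}{{\check S}}
\newcommand{\T}{\mathrm T}
\newcommand{\E}{\mathrm E}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\hcb}{\mathrm H^2_{\rm cb}}
\newcommand{\kg}{\kappa_G^{\rm b}}
\newcommand{\kd}{\kappa_\DD^{\rm b}}
\newcommand{\area}{\operatorname{Area}}
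\newcommand{\where}[1]{\noindent{\small[#1]}\medskip}

\begin{document}

\title[Extremal representations]{Surface group representations\\ with extremal Toledo invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the structure theorem of Burger, Iozzi and Wienhard beyond maximal representations. Let $\rho$ be any representation of the fundamental group of a compact surface $\Sigma$ into a group $G$ of Hermitian type and rank $r$. We prove the sharp inequality $|\T(\Sigma,\rho)|\leq r\,\E(\rho)$, where $\E(\rho)\leq|\chi(\Sigma)|$ is the least energy of an equivariant map into the unit sphere of $L^2(G)$. For every value of the Toledo invariant this gives optimal bounds on the growth and on the centralizer of the image. The Zariski closure is reductive and Hermitian as soon as $|\T(\Sigma,\rho)|>(r-1)\E(\rho)$, and this threshold is optimal.

We then determine the case of equality. Up to a compact kernel, these representations are pullbacks, by holomorphic maps, of maximal representations of lattices in $\PU(1,1)$ or of $\PU(1,1)$ itself, and they stabilize a maximal tube type subdomain. The maximal representations are those for which the holomorphic map is an isometry.
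\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $\Sigma$ is a compact connected oriented surface with $\chi(\Sigma)<0$, whose boundary may be empty. Let $\mathbf G$ be a connected semisimple $\RR$-group for which $G=\mathbf G(\RR)^\circ$ is of Hermitian type, and let $r$ be the rank of its symmetric space $\Xx$. Burger, Iozzi and Wienhard \cite{BIW} attached to each $\rho:\pi_1(\Sigma)\to G$ a Toledo invariant satisfying the Milnor--Wood inequality $|\T(\Sigma,\rho)|\leq r|\chi(\Sigma)|$. Their structure theorem \cite[Theorem~5]{BIW} concerns \emph{maximal} representations, those with $\T(\Sigma,\rho)=r|\chi(\Sigma)|$. Such a representation is discrete and injective. Its Zariski closure is reductive, of tube type and has compact centralizer, and its image stabilizes a maximal tube type subdomain of $\Xx$.

Much finer information on maximal representations is now available, for instance the Anosov property \cite{BILW}, collar lemmas \cite{BP,BGLPW} and, in rank two, domination of a Fuchsian length spectrum \cite{CTT}. All these results keep the hypothesis of maximality. Our aim is to find what the structure theorem becomes without it.

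The main results are a sharp refinement of the Milnor--Wood inequality (Theorem~\ref{thm:ineq}), a structure theorem valid for all values of the Toledo invariant (Theorem~\ref{thm:all}), and the classification of the case of equality (Theorem~\ref{thm:ext}). The last one contains the theorem of \cite{BIW} as a special case.

\subsection{The Toledo invariant and the energy}
Fix a complete hyperbolic structure $S=\Gamma\backslash\DD$ of finite area on the interior of $\Sigma$, and identify $\pi_1(\Sigma)$ with $\Gamma<\PU(1,1)$. The results below hold for every such choice.

\begin{defii}
Let $G$ be any locally compact second countable group, acting on $L^2(G)$ by left translations. The \emph{energy} of a homomorphism $\rho:\Gamma\to G$ is
\[
\E(\rho):=\frac2\pi\,\inf_u\int_S\|\nabla u\|^2\,dA\,,
\]
where $u$ runs over the $\rho$-equivariant maps of class $W^{1,2}_{\rm loc}$ from $\DD$ to the unit sphere of $L^2(G)$.
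\end{defii}

No cohomology class enters this definition. Nevertheless the energy controls the Toledo numbers $\T_\kappa(\Sigma,\rho)$ of \cite[\S~3]{BIW} for all bounded classes $\kappa$.

\begin{thmi}\label{thm:ineq}
Let $G$ be locally compact second countable and $\rho:\Gamma\to G$ a homomorphism.
\begin{enumerate}
\item If $H<G$ is a closed subgroup containing $\rho(\Gamma)$ and $\kappa\in\hcb(H,\RR)$, then $|\T_\kappa(\Sigma,\rho)|\leq2\|\kappa\|\,\E(\rho)$.
\item $\E(\rho)\leq|\chi(\Sigma)|$, with equality if $\rho$ is discrete and injective.
\end{enumerate}
In particular, if $G$ is of Hermitian type and rank $r$, then
\begin{equation}\label{eq:main}
|\T(\Sigma,\rho)|\leq r\,\E(\rho)\leq r\,|\chi(\Sigma)|\,.
\end{equation}
\end{thmi}

\where{Theorem~\ref{thm:ineq} is proved in \S~\ref{subsec:proofineq}.}

When $\Sigma$ is closed, \eqref{eq:main} is strictly stronger than the Milnor--Wood inequality for every noninjective $\rho$. This follows from Lemma~\ref{lem:growth} and the growth tightness of surface groups \cite{Sa}.

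\begin{remi}
Equivariant maps to Hilbert spheres, and their calibration by bounded cocycles, come from the theory of spherical volume of Besson, Courtois and Gallot \cite{BCG}, who computed this volume for surfaces. See \cite{BCG2} for Milnor--Wood inequalities in that spirit, and \cite{CLS} for rigidity in the case of the regular representation. For actions on the circle, Frankel and Thurston \cite{Fr,Th} deduced the Milnor--Wood inequality from harmonic measures and the isoperimetric inequality, and Adachi, Matsuda and Nozawa \cite{AMN} treated its equality case in this way. Our proof develops these ideas. The additional point is that the constant found for the orientation cocycle of the circle is valid for \emph{every} bounded cocycle (Lemma~\ref{lem:iso}). The argument there is akin to the convexity arguments for area functionals in \cite{BuI,Be}.
\end{remi}

\subsection{Geometric properties of arbitrary representations}
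Let $g=f^2g_{\rm hyp}$ be a conformal metric of finite area on $S$, where $f\geq0$ is continuous and not identically zero. Let $d_g$ be the path pseudodistance on $\DD$, and put $B_R=\{\gamma\in\Gamma:d_g(0,\gamma0)\leq R\}$. Given a compact neighborhood $U$ of the identity in $G$, set
\[
v_g(\rho):=\limsup_{R\to\infty}\frac1R\log\operatorname{Haar}\big(\rho(B_R)\,U\big)\,.
\]
This growth rate does not distinguish elements with equal or nearby images. A lower bound for it is thus a quantitative substitute for injectivity and discreteness. For the hyperbolic metric $v_g(\rho)\leq1$, with equality if $\rho$ is discrete and injective.

From now on $G=\mathbf G(\RR)^\circ$ is of Hermitian type, unless we say otherwise. We write $\mathbf H$ for the Zariski closure of $\rho(\Gamma)$.

\begin{thmi}\label{thm:all}
Let $\rho:\Gamma\to G$ be any homomorphism.
\begin{enumerate}
\item For every metric $g$ as above,
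\[
v_g(\rho)^2\area(S,g)\geq\frac{2\pi}r\,|\T(\Sigma,\rho)|\,.
\]
\item If $\rho(\Gamma)$ stabilizes a boundary component of $\Xx$ of rank $s$, then $|\T(\Sigma,\rho)|\leq s\,\E(\rho)$. If its centralizer has real rank $k$, then $|\T(\Sigma,\rho)|\leq(r-k)\E(\rho)$.
\item Assume that $|\T(\Sigma,\rho)|>(r-1)\E(\rho)$, which holds in particular if $|\T(\Sigma,\rho)|>(r-1)|\chi(\Sigma)|$. Then $\mathbf H$ is reductive, $\mathbf H(\RR)^\circ$ has compact centralizer, and its symmetric space $\Yy$ is Hermitian and tightly embedded in $\Xx$. If $\Xx$ is of tube type, so is $\Yy$.
\end{enumerate}
The constants in (1) and (2) and the threshold in (3) are optimal for every $G$.
\end{thmi}

\where{Theorem~\ref{thm:all} is proved in \S~\ref{sec:all}, and its optimality in \S~\ref{sec:examples}.}

\begin{remi}
For maximal $\rho$ and closed $\Sigma$, part (1) is Katok's entropy inequality \cite{Ka}. For discrete images it belongs to the comparisons between growth and simplicial norm that start with \cite{Gr}; see \cite{BS}, where degree two is also treated. For closed surfaces the threshold $(r-1)|\chi(\Sigma)|$ is familiar from Higgs bundles, where it forces the Higgs field to have full rank \cite{BGG,BGR}.
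\end{remi}

\subsection{Geometric properties of extremal representations}

\begin{defii}
We call $\rho:\Gamma\to G$ \emph{extremal} if $\T(\Sigma,\rho)=r\,\E(\rho)>0$.
\end{defii}

Maximal representations are extremal by \eqref{eq:main}. The new class is much larger: as $\Sigma$ varies, $\T(\Sigma,\rho)/r|\chi(\Sigma)|$ takes every rational value in $(0,1]$ on extremal representations (Example~\ref{exo:branched}). Let $\kg$ and $\kd$ be the bounded K\"ahler classes of $G$ and of $\PU(1,1)$.

\begin{thmi}\label{thm:ext}
Let $\rho:\Gamma\to G$ be a homomorphism, and let $H$ be the closure of $\rho(\Gamma)$ in the Lie group $G$. Then $\rho$ is extremal if and only if there are
\begin{itemize}
\item a proper continuous homomorphism $p:H\to\PU(1,1)$ such that $\kg|_H=r\,p^*\kd$, and
\item a nonconstant holomorphic map $F:\DD\to\DD$ which is equivariant for $p\circ\rho$.
\end{itemize}
In this case:
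\begin{enumerate}
\item $p(H)$ is a lattice or the whole of $\PU(1,1)$, and $\area(S,F^*g_{\rm hyp})=2\pi\E(\rho)$;
\item $\rho$ is maximal if and only if $F$ is an isometry, and then $\rho$ is discrete and injective;
\item $\mathbf H$ is reductive, $\mathbf H(\RR)^\circ$ has compact centralizer, and $\Yy$ is Hermitian of tube type;
\item $\rho(\Gamma)$ stabilizes a maximal tube type subdomain of $\Xx$.
\end{enumerate}
\end{thmi}

\where{Theorem~\ref{thm:ext} is proved in \S\S~\ref{sec:hol} and~\ref{sec:bdry}.}

\begin{remi}
\begin{enumerate}
\item The proof does not use the structure theorem of \cite{BIW}. It does use the analytic formula for the Toledo invariant from that paper, and the theory of tight homomorphisms \cite{BIWt}. In \S~\ref{sec:bdry} we adapt the method of the essential graph from \cite{BILW,BIW}.
\item Weakly maximal representations \cite{BBHIW} extend the class of maximal ones in another direction. Those with nonzero Toledo invariant are discrete and injective. By Theorem~\ref{thm:ineq}(2), they are extremal only when they are maximal.
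\item If $\Xx$ is not of tube type, conclusion (4) does not follow from any inequality $\T(\Sigma,\rho)>c\,r\,\E(\rho)$ with $c<1$ (Example~\ref{exo:near}).
\end{enumerate}
\end{remi}

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermitian symmetric spaces and the Shilov boundary}
Let $\Dd$ be the bounded realization of $\Xx$, centered at $0$, and let $\cs$ be its Shilov boundary. On each irreducible factor the K\"ahler form $\omega$ is normalized to have minimal holomorphic sectional curvature $-1$. For $x,y,z\in\cs$ put
\[
\beta(x,y,z)=\lim_{t\uparrow1}\frac1{2\pi}\int_{\Delta(tx,ty,tz)}\omega\,,
\]
where $\Delta$ denotes a triangle with geodesic sides. For $\Dd=\DD$ we write $\beta_\DD$; this is one half of the orientation of a triple. We use the following facts from \cite{CO,Cl,BIWt,FK}.

\begin{enumerate}
\item[(2.a)] The limit exists and defines a $G$-invariant alternating Borel cocycle with $\sup|\beta|=r/2$. It is continuous on the set of pairwise transverse triples.
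\item[(2.b)] The pairwise transverse triples with $\beta=r/2$ form a single $G$-orbit, with compact stabilizers. They are the positively oriented triples on the boundaries of diagonal disks.
\item[(2.c)] Two transverse points $x,y$ lie on the Shilov boundary of exactly one maximal tube type subdomain $\Tt_{x,y}$. The K\"ahler form and the cocycle of $\Tt_{x,y}$ are the restrictions of $\omega$ and $\beta$. By (2.b), this Shilov boundary also contains every $z$ for which $(x,y,z)$ is pairwise transverse and $|\beta(x,y,z)|=r/2$.
\item[(2.d)] Let $\Tt$ be of tube type and rank $r$, and fix a point $\infty\in\cs_\Tt$. The points of $\cs_\Tt$ transverse to $\infty$ form a real vector space $V$, with an open convex cone $\Omega$ whose closure contains no line. For $x,y\in V$ one has $\beta(\infty,x,y)=r/2$ if and only if $y-x\in\Omega$.
\end{enumerate}

By the Bruhat decomposition, any pair $x,y\in\cs$ can be moved by $G$ to a pair $(1,\dots,1)$, $(\pm1,\dots,\pm1)$ in the closure of a maximal polydisk centered at $0$. Let $d(x,y)$ be the number of minus signs. The points are transverse exactly when $d(x,y)=r$. If both lie in the closure of a boundary component of rank $s$, then $d(x,y)\leq s$.

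\begin{lemma}\label{lem:rank}
For all $x,y,z\in\cs$ we have $|\beta(x,y,z)|\leq d(x,y)/2$. In particular, a triple with $|\beta|=r/2$ is pairwise transverse.
\end{lemma}

\begin{proof}
We may assume that $\Dd$ is irreducible and that $x,y$ are in the above position. Let $N(w,w')$ be the generic norm of $\Dd$. The integral of $\omega$ over $\Delta(0,w,w')$ has absolute value $2|\arg N(w,w')|$, where $\arg$ is the continuous determination vanishing at $w=0$ \cite{CO}. The polynomial $\lambda\mapsto N(\lambda w,w')$ has constant term $1$, has degree at most the rank of $w$, and has no zero with $|\lambda|\leq1$. Each of its linear factors contributes at most $\pi/2$ to the argument. The integral is therefore at most $\pi\operatorname{rank}(w)$ in absolute value. Now an automorphism of the polydisk that takes $tx$ to $0$ takes $ty$ to an element of rank $d(x,y)$. Let $t\uparrow1$.
\end{proof}

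A triple with $\beta=r/2$ is called \emph{maximal}.

\subsection{Bounded cocycles and Toledo numbers}\label{subsec:cocycles}
Let a locally compact second countable group $H$ act on a standard Borel space $B$. By a \emph{cocycle on $B$} we mean a bounded, alternating, $H$-invariant Borel function $c:B^3\to\RR$ with $dc=0$ everywhere. We write $\|c\|$ for its supremum norm, and extend $c$ by integration to a trilinear form on finite signed measures.

If $\sigma$ is a probability measure on $B$, then
\[
(h_0,h_1,h_2)\mapsto c(h_0\sigma,h_1\sigma,h_2\sigma)
\]
defines a class $[c]\in\hcb(H,\RR)$. This class does not depend on $\sigma$, and it is natural for homomorphisms and equivariant maps. One has $[\beta]=\kg$ and $\|\kg\|=r/2$. See \cite{BI} and \cite[\S~2]{BIW}.

A class $\alpha\in\mathrm H^2_{\rm b}(\Gamma,\RR)$ has a Toledo number $\T(\alpha)$, with $\T_\kappa(\Sigma,\rho)=\T(\rho^*\kappa)$ and $\T(\Sigma,\rho)=\T(\rho^*\kg)$. We need only the following description \cite[Theorem~3.3 and Lemma~3.8]{BIW}. Put $L=\PU(1,1)$, and let $\mu$ be the invariant probability measure on $\Gamma\backslash L$. If $\alpha$ is represented by a continuous cocycle $a$ on $\DD$, then
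\begin{equation}\label{eq:transfer}
\int_{\Gamma\backslash L}a(gx,gy,gz)\,d\mu(g)=\frac{\T(\alpha)}{2\pi|\chi(\Sigma)|}\,A(x,y,z)\,,
\end{equation}
where $A$ is the signed area of the geodesic triangle.

\subsection{Tight homomorphisms}
A continuous homomorphism into $G$ is \emph{tight} if the pullback of $\kg$ has norm $r/2$. We use two theorems of \cite{BIWt}.
\begin{enumerate}
\item[(2.e)] Let $\mathbf H$ be the Zariski closure of the image of a tight homomorphism from a locally compact second countable group. Then $\mathbf H$ is reductive, $\mathbf H(\RR)^\circ$ has compact centralizer, and its symmetric space is Hermitian.
\item[(2.f)] If a group of Hermitian type admits a tight homomorphism with finite kernel into a group of tube type, then it is itself of tube type.
\end{enumerate}

\section{Toledo numbers and energy, first consequences}\label{sec:energy}

\subsection{Densities and the analytic formula}

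\begin{defi}
A \emph{density} on a standard Borel $\Gamma$-space $B$ is a family of probability measures $\nu_x=u(x)^2m$, defined for almost every $x\in\DD$, such that $\nu_{\gamma x}=\gamma_*\nu_x$. Here $m$ is a $\sigma$-finite quasi-invariant measure, $u\in W^{1,2}_{\rm loc}(\DD,L^2(B,m))$ is nonnegative, and the \emph{energy}
\[
e(\nu):=\frac2\pi\int_S\|\nabla u\|^2\,dA
\]
is required to be finite.
\end{defi}

Given a positive orthonormal frame at $x$, put $\partial_i\nu_x=2u\,\partial_iu\,m$. These signed measures have total mass zero, because $\|u\|=1$.

\begin{prop}\label{prop:formula}
For every cocycle $c$ and every density $\nu$ on $B$,
\[
\T([c])=2\int_Sc(\nu_x,\partial_1\nu_x,\partial_2\nu_x)\,dA(x)\,.
\]
\end{prop}

\begin{proof}
The integrand does not depend on the frame, since $c$ is alternating. Put $a(x,y,z)=c(\nu_x,\nu_y,\nu_z)$. If $x\mapsto\nu_x$ is continuous in total variation, then $a$ is a continuous cocycle representing $[c]$, so \eqref{eq:transfer} holds. In general, average $\nu$ over hyperbolic balls of radius $\delta$. The averages are continuous and equivariant, and they converge to $\nu_x$ almost everywhere as $\delta\to0$. So \eqref{eq:transfer} holds for $a$ by dominated convergence.

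Let $a^1_t,a^2_t$ be the unit speed transvections along a positive orthonormal frame at $0$. Write $u_g=u(g0)$ and $\nu_g=\nu_{g0}$. Since the energy is finite, $t^{-1}(u_{ga_t^i}-u_g)$ converges to $\partial_iu_g$ in $L^2(\Gamma\backslash L)$ as $t\to0$. Using the factorization of a difference of squares, we get
\[
\big\|t^{-1}(\nu_{ga^i_t}-\nu_g)-\partial_i\nu_g\big\|
\leq2\big\|t^{-1}(u_{ga^i_t}-u_g)-\partial_iu_g\big\|+\|u_{ga^i_t}-u_g\|\,\|\partial_iu_g\|\,,
\]
with the total variation norm on the left. The right side tends to $0$ in $L^2(\Gamma\backslash L)$, because $\|u_{ga^i_t}-u_g\|$ is at most $2$ and tends to $0$ in measure. As $c$ is alternating,
\[
a(g0,ga^1_t0,ga^2_t0)=c\big(\nu_g,\ \nu_{ga^1_t}-\nu_g,\ \nu_{ga^2_t}-\nu_g\big)\,.
\]
Finally $A(0,a^1_t0,a^2_t0)\sim t^2/2$. Dividing \eqref{eq:transfer} by $t^2$ and letting $t\to0$ gives
\[
\int_{\Gamma\backslash L}c(\nu_g,\partial_1\nu_g,\partial_2\nu_g)\,d\mu(g)=\frac{\T([c])}{4\pi|\chi(\Sigma)|}\,.
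\]
The area of $S$ is $2\pi|\chi(\Sigma)|$, and the formula follows.
\end{proof}

\subsection{An isoperimetric inequality for cocycles}

\begin{lemma}\label{lem:iso}
Let $c\neq0$ be a cocycle on $B$, let $\nu$ be a probability measure, and let $\alpha_1,\alpha_2$ be finite signed measures of total mass zero. Write $\alpha_1+i\alpha_2=\ell\,e^{i\theta}\sigma$, where $\ell\geq0$ is a constant, $\sigma$ is a probability measure and $\theta:B\to\RR/2\pi\mathbb Z$. Then
\[
|c(\nu,\alpha_1,\alpha_2)|\leq\frac{\|c\|\,\ell^2}{2\pi}\,.
\]
If $\ell>0$, then $c(\nu,\alpha_1,\alpha_2)=\|c\|\ell^2/2\pi$ if and only if $\theta_*\sigma$ is the uniform measure and
\[
c(\xi_0,\xi_1,\xi_2)=2\|c\|\,\beta_\DD\big(e^{i\theta(\xi_0)},e^{i\theta(\xi_1)},e^{i\theta(\xi_2)}\big)\qquad\sigma^3\text{-almost everywhere.}
\]
\end{lemma}

\begin{proof}
Assume $\ell>0$. Integrate $dc=0$ against $\nu\otimes\sigma\otimes\alpha_1\otimes\alpha_2$. Two of the four terms vanish, because $\alpha_1$ and $\alpha_2$ have mass zero. Thus $c(\nu,\alpha_1,\alpha_2)=c(\sigma,\alpha_1,\alpha_2)$.

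Write $\theta_j=\theta(\xi_j)$ and
\[
D=\sin(\theta_1-\theta_0)+\sin(\theta_2-\theta_1)+\sin(\theta_0-\theta_2)\,.
\]
Since $c$ is alternating,
\begin{equation}\label{eq:cD}
c(\sigma,\alpha_1,\alpha_2)=\frac{\ell^2}2\int c\,\sin(\theta_2-\theta_1)\,d\sigma^3=\frac{\ell^2}6\int c\,D\,d\sigma^3\,.
\end{equation}
Now $D$ is twice the signed area of the Euclidean triangle with vertices $e^{i\theta_j}$. These points lie on a circle, so the sign of $D$ is their cyclic orientation. This orientation equals
\[
s(\theta_1-\theta_0)+s(\theta_2-\theta_1)+s(\theta_0-\theta_2)\,,
\]
where $s$ is $2\pi$-periodic, $s(0)=0$ and $s(t)=1-t/\pi$ on $(0,2\pi)$. Multiply this expression by $D$ and integrate. The six mixed terms vanish because $\int e^{i\theta}d\sigma=0$, which leaves
\[
\int|D|\,d\sigma^3=3\int s(\theta_2-\theta_1)\sin(\theta_2-\theta_1)\,d\sigma^2\,.
\]
As in Hurwitz's proof of the isoperimetric inequality, we expand in Fourier series:
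\[
s(t)\sin t=\frac1\pi\Big(1+\frac{\cos t}2-2\sum_{n\geq2}\frac{\cos nt}{n^2-1}\Big)\,.
\]
With $\hat\sigma_n=\int e^{in\theta}d\sigma$ and $\hat\sigma_1=0$, this gives
\[
\int|D|\,d\sigma^3=\frac3\pi\Big(1-2\sum_{n\geq2}\frac{|\hat\sigma_n|^2}{n^2-1}\Big)\leq\frac3\pi\,.
\]
Together with \eqref{eq:cD} this proves the inequality. Equality holds exactly when $\hat\sigma_n=0$ for all $n\geq1$ and $cD=\|c\|\,|D|$ almost everywhere. If $\theta_*\sigma$ is uniform, then $D\neq0$ almost everywhere, and the last assertion follows.
\end{proof}

\begin{cor}\label{cor:density}
For every cocycle $c$ and every density $\nu$ on $B$ we have $|\T([c])|\leq2\|c\|\,e(\nu)$. If $\T([c])=2\|c\|e(\nu)>0$, then for almost every $x$ the measures $\nu_x,\partial_1\nu_x,\partial_2\nu_x$ give equality in Lemma~\ref{lem:iso}, and
\begin{equation}\label{eq:CS}
|\nabla u(x,\xi)|=\|\nabla u(x)\|\,u(x,\xi)\qquad\text{for $m$-almost every }\xi\,.
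\end{equation}
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:formula} and Lemma~\ref{lem:iso} with the Cauchy--Schwarz inequality $\ell=2\int u|\nabla u|\,dm\leq2\|\nabla u\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}\label{subsec:proofineq}
In this subsection $G$ is any locally compact second countable group.

\begin{lemma}\label{lem:growth}
For every metric $g=f^2g_{\rm hyp}$ as in the introduction, $2\pi\E(\rho)\leq v_g(\rho)^2\area(S,g)$.
\end{lemma}

\begin{proof}
We may assume $v_g(\rho)<\infty$. Let $s>v_g(\rho)$, and for $x\in\DD$ and $a\in G$ put
\[
D(x,a)=\inf\{d_g(x,\gamma0):a\in\rho(\gamma)U\}\in[0,\infty]\,,\qquad w=e^{-sD/2}\,.
\]
By the choice of $s$, the function $w(x,\cdot)$ is a nonzero element of $L^2(G)$. The map $x\mapsto w(x,\cdot)$ is equivariant and locally Lipschitz, and $|\nabla w|\leq\frac s2fw$. So $u=w/\|w\|$ satisfies
\[
\|\nabla u\|^2\leq\frac{\|\nabla w\|^2}{\|w\|^2}\leq\frac{s^2f^2}4\,.
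\]
Integrate over $S$ and let $s$ decrease to $v_g(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
(1) A Borel cross section of $G\to H\backslash G$ gives an $H$-equivariant Borel map $G\to H$. Represent $\kappa$ by a cocycle on $H$ of norm at most $\|\kappa\|+\epsilon$, and pull it back to $G$. If $u$ is an equivariant map of finite energy into the unit sphere of $L^2(G)$, then $|u|$ defines a density on $G$ whose energy is no larger. Now apply Corollary~\ref{cor:density}.

(2) The upper bound is Lemma~\ref{lem:growth} for the hyperbolic metric, for which $\#B_R=O(e^R)$. If $\rho$ is discrete and injective, apply (1) to $H=\rho(\Gamma)\cong\Gamma$ and $\kappa=\kd|_\Gamma$. This class has norm at most $1/2$ and Toledo number $|\chi(\Sigma)|$.
\end{proof}

\section{Structure of representations: arbitrary Toledo invariant}\label{sec:all}

The threshold in Theorem~\ref{thm:all}(3) comes from an integrality property.

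\begin{lemma}\label{lem:int}
If $H<G$ is a closed subgroup with finitely many components, then $2\|\kg|_H\|$ is an integer.
\end{lemma}

\begin{proof}
Restriction to a subgroup of finite index is isometric in bounded cohomology, and so is inflation through an amenable normal subgroup \cite{Mo}. We may therefore replace $H$ by a semisimple Levi subgroup of $H^\circ$. Then $\kg|_H=\sum\lambda_i\kappa_i$, where the $\kappa_i$ are the bounded K\"ahler classes of the Hermitian simple factors. If $r_i$ are the ranks of these factors, the norm of this class is $\frac12\sum|\lambda_i|r_i$ \cite[\S~6]{BIW}.

It remains to see that each $\lambda_i$ is an integer. Restricting to one factor of a maximal polydisk of the $i$-th factor, we obtain a homomorphism $\SU(1,1)\to G$ which pulls $\kg$ back to $\lambda_i\kd$. Choose compatible Cartan decompositions. Let $h\in\mathfrak k_\CC$ be the neutral element of the corresponding complex $\mathfrak{sl}_2$-triple, and let $Z$ be the central element of $\mathfrak k_\CC$ that acts by $\pm1$ on $\mathfrak p_\pm$. Let $(\cdot,\cdot)$ be the invariant form for which the long roots of each simple factor have square length $2$.

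The K\"ahler form at the base point is proportional to $(Z,[\cdot,\cdot])$ on each simple factor. Hence $\lambda_i=(Z,h)$, where the normalization is checked on the coroot of a long noncompact root. Take a Cartan subalgebra containing $Z$ and $h$. Since $\mathrm{SL}_2(\CC)$ is simply connected, $h$ lies in the coroot lattice. For every root $\alpha$ we have $(Z,\alpha^\vee)=2\alpha(Z)/(\alpha,\alpha)\in\mathbb Z$, because $(\alpha,\alpha)\in\{1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
(1) Combine \eqref{eq:main} with Lemma~\ref{lem:growth}.

(2) Suppose that $\rho(\Gamma)$ stabilizes a boundary component $\mathcal F$ of rank $s$. Its closure $H$ then preserves the nonempty compact set $\cs\cap\overline{\mathcal F}$, on which $|\beta|\leq s/2$ by Lemma~\ref{lem:rank}. Thus $\|\kg|_H\|\leq s/2$, and Theorem~\ref{thm:ineq}(1) applies.

Suppose next that $\rho(\Gamma)$ centralizes a split torus of dimension $k$. After conjugation, its Lie algebra lies in the Cartan subspace $\RR^r$ of a maximal polydisk. It then contains a vector $a$ with at least $k$ nonzero coordinates. As $t\to\infty$, the curve $\exp(ta)0$ converges to a point $z$ of a boundary component $\mathcal F$ of rank at most $r-k$. If $g$ commutes with $a$, the curve $g\exp(ta)0=\exp(ta)g0$ stays at constant distance from the first one. So its limit $gz$ lies in $\mathcal F$. Hence $\rho(\Gamma)$ stabilizes $\mathcal F$, and we are in the previous case.

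(3) Let $H=\mathbf H(\RR)\cap G$. Theorem~\ref{thm:ineq}(1) gives $2\|\kg|_H\|>r-1$, so $2\|\kg|_H\|=r$ by Lemma~\ref{lem:int}. The inclusion of $H$ is therefore tight, and (2.e) applies. The inclusion of the product $H_{\rm nc}$ of the noncompact simple factors of $H^\circ$ is also tight, by the first step in the proof of Lemma~\ref{lem:int}. The last assertion follows from (2.f).
\end{proof}

\section{Structure of extremal representations: the holomorphic map}\label{sec:hol}

Let $\Gamma$ act on $\cs$ through $\rho$. The goal of this section is the following result.

\begin{prop}\label{prop:hol}
Let $\rho$ be extremal. Then there are a homomorphism $j:\Gamma\to\PU(1,1)$, a nonconstant $j$-equivariant holomorphic map $F:\DD\to\DD$, a quasi-invariant probability measure $m$ on $\cs$, and a measurable map $\zeta:\cs\to\partial\DD$, such that:
\begin{enumerate}
\item $\zeta(\rho(\gamma)\xi)=j(\gamma)\zeta(\xi)$ for all $\gamma\in\Gamma$ and almost every $\xi$;
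\item $\zeta_*m$ is equivalent to Lebesgue measure;
\item $\beta(\xi_0,\xi_1,\xi_2)=r\,\beta_\DD\big(\zeta(\xi_0),\zeta(\xi_1),\zeta(\xi_2)\big)$ for $m^3$-almost every triple.
\end{enumerate}
\end{prop}

\subsection{A minimizing density}

\begin{lemma}\label{lem:min}
For every $\rho$ there is a density $\nu$ on $\cs$ with $e(\nu)\leq\E(\rho)$.
\end{lemma}

\begin{proof}
Let $u_n\geq0$ be a minimizing sequence in the definition of $\E(\rho)$. Push the measure $u_n^2\,dA\,dg$ forward by an orbit map $G\to\cs$. This gives a measure $M_n$ on $\Gamma\backslash(\DD\times\cs)$ which projects to $dA$. The fibers are compact, so a subsequence converges weakly to a measure $M$ which also projects to $dA$.

Let $W$ be a compactly supported continuous vector field on $\Gamma\backslash(\DD\times\cs)$, tangent to the leaves $\DD\times\{\xi\}$ and of class $C^1$ along them. Integration by parts and the Cauchy--Schwarz inequality give
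\[
\Big|\int\operatorname{div}W\,dM_n\Big|\leq2\Big(\int_S\|\nabla u_n\|^2dA\Big)^{1/2}\|W\|_{L^2(M_n)}\,.
\]
Pass to the limit and apply the Riesz representation theorem. We obtain a field $Y$ with $\|Y\|^2_{L^2(M)}\leq2\pi\E(\rho)$ such that $\int\operatorname{div}W\,dM=-\int\langle Y,W\rangle\,dM$ for all $W$.

Lift $M$ to $\DD\times\cs$. Let $m$ be the projection to $\cs$ of $\eta(x)M$, where $\eta>0$ is continuous and $\int_\DD\eta\,dA=1$. A set is $m$-null exactly when its product with $\DD$ is $M$-null, so $m$ is quasi-invariant. Disintegrate $M=\int M_\xi\,dm(\xi)$. For almost every $\xi$, the distributional gradient of $M_\xi$ is the measure $YM_\xi$. Hence $M_\xi=k(\cdot,\xi)\,dA$, with $k(\cdot,\xi)\in W^{1,1}_{\rm loc}$ and $\nabla k=Yk$.

Letting $\epsilon\to0$ in the formula for $\nabla\sqrt{k+\epsilon}$ shows that $u=\sqrt k$ is of class $W^{1,2}_{\rm loc}$, with $\nabla u=Yu/2$. So $\nu_x=u(x)^2m$ is a density, and $e(\nu)=\|Y\|^2_{L^2(M)}/2\pi\leq\E(\rho)$.
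\end{proof}

\subsection{Exploiting extremality}
Let $\rho$ be extremal, and let $\nu_x=u(x)^2m$ be given by Lemma~\ref{lem:min}. Apply Corollary~\ref{cor:density} to $\beta$. It shows that every density on $\cs$ has energy at least $\T(\Sigma,\rho)/r=\E(\rho)$. So $\nu$ minimizes the energy, and it satisfies the equality conditions of that corollary. Put $k=u^2$.

\begin{lemma}\label{lem:harm}
For almost every $\xi$, the function $k(\cdot,\xi)$ agrees almost everywhere with a harmonic function.
\end{lemma}

\begin{proof}
Let $O\subset\DD$ be a disk which is disjoint from its translates under $\Gamma\smallsetminus\{1\}$. Let $\psi(x,\xi)=\eta(x)\phi(\xi)$, with $\eta\in C^\infty_c(O)$ and $\phi$ bounded and Borel. For small $t$ put $w_t=(1+t\psi)u$. Replace $u$ by $w_t/\|w_t\|$ on $O$, and make the corresponding change on the translates of $O$. The result is again a density.

We have $\|\nabla(w_t/\|w_t\|)\|^2\leq\|\nabla w_t\|^2/\|w_t\|^2$, with equality at $t=0$. Therefore $t\mapsto\int_O\|\nabla w_t\|^2/\|w_t\|^2\,dA$ has a minimum at $t=0$. Differentiating, we find
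\[
\int_O\int_{\cs}\Big(\psi\,|\nabla u|^2+u\,\langle\nabla u,\nabla\psi\rangle-\psi\,\|\nabla u\|^2u^2\Big)\,dm\,dA=0\,.
\]
By \eqref{eq:CS} the first and third terms cancel. As $\phi$ is arbitrary, $\int\langle\nabla k(\cdot,\xi),\nabla\eta\rangle\,dA=0$ for almost every $\xi$. Now let $O$ and $\eta$ run through suitable countable families, and apply Weyl's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hol}]
Take the harmonic representatives given by Lemma~\ref{lem:harm}. Each is positive or identically zero. After replacing $m$ by $k(0,\cdot)m$ we may assume that $k(0,\xi)=1$. By Harnack's inequality, the measures $\nu_x$ are then defined for all $x$, are equivalent to $m$, and depend continuously on $x$.

By \eqref{eq:CS} and continuity, there is a function $f$ on $\DD$ such that $|\nabla\log k(\cdot,\xi)|=f$ for almost every $\xi$. It equals $2\|\nabla u\|$, so it is $\Gamma$-invariant and not identically zero.

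Write $k(\cdot,\xi)=\operatorname{Re}\frac{1+F_\xi}{1-F_\xi}$, where $F_\xi:\DD\to\DD$ is holomorphic and $F_\xi(0)=0$. The hyperbolic metric of the right half plane is $|dw|/\operatorname{Re}w$. Hence $F_\xi^*g_{\rm hyp}=f^2g_{\rm hyp}$ for almost every $\xi$.

Two nonconstant holomorphic maps $\DD\to\DD$ which induce the same metric differ by a unique element of $\PU(1,1)$. This is clear near a regular point, and it follows everywhere by analytic continuation. We use this twice. First, fixing one of the $F_\xi$ and calling it $F$, we get $F_\xi=\overline{\zeta(\xi)}F$ with $|\zeta(\xi)|=1$. In terms of the Poisson kernel $P$ this reads
\begin{equation}\label{eq:poisson}
k(x,\xi)=P\big(F(x),\zeta(\xi)\big)\,.
\end{equation}
Second, since $f$ is invariant, $F\circ\gamma=j(\gamma)\circ F$ for a homomorphism $j$.

The equivariance of $\nu$ says that $k(x,\xi)=k(\gamma x,\rho(\gamma)\xi)/k(\gamma0,\rho(\gamma)\xi)$ for almost every $\xi$. By \eqref{eq:poisson} and the transformation rule of $P$, this means that
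\[
P\big(F(x),\zeta(\xi)\big)=P\big(F(x),j(\gamma)^{-1}\zeta(\rho(\gamma)\xi)\big)\qquad\text{for all }x\,.
\]
As $F$ is an open map, (1) follows.

Finally, choose $x$ with $F'(x)\neq0$ at which equality holds in Lemma~\ref{lem:iso}. There $\sigma=\nu_x$, and $e^{i\theta(\xi)}$ is the direction of $\nabla\log k(x,\xi)$. By \eqref{eq:poisson}, this direction is the image of $\zeta(\xi)$ under an orientation preserving diffeomorphism of the circle. The two equality conditions of Lemma~\ref{lem:iso} are thus (2) and (3).
\end{proof}

\section{Structure of extremal representations: the boundary correspondence}\label{sec:bdry}

\subsection{Regularity of the essential graph}
Keep the notation of Proposition~\ref{prop:hol}. Let $\bar m$ be the image of $m$ under $\xi\mapsto(\zeta(\xi),\xi)$, and let $\Gg\subset\partial\DD\times\cs$ be its support. The compact set $\Gg$ is invariant under $(j,\rho)(\Gamma)$ and projects onto $\partial\DD$.

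\begin{lemma}\label{lem:graph}
The projection of $\Gg$ to $\cs$ lies in the Shilov boundary of a $\rho(\Gamma)$-invariant maximal tube type subdomain $\Tt$. If $(t_i,\xi_i)\in\Gg$ for $i=0,1,2$ and the $t_i$ are distinct, then
\begin{equation}\label{eq:mono}
\beta(\xi_0,\xi_1,\xi_2)=r\,\beta_\DD(t_0,t_1,t_2)\,.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:hol} and Lemma~\ref{lem:rank}, almost every triple in $\cs$ is pairwise transverse with $|\beta|=r/2$. By Fubini's theorem and (2.c), the support of $m$ lies in the Shilov boundary of $\Tt=\Tt_{x,y}$ for almost every pair $(x,y)$. This support is invariant and contains a transverse pair. So $\Tt$ is invariant, by the uniqueness in (2.c).

Now fix three points of $\Gg$ with distinct first coordinates. Choose $(t_\infty,\xi_\infty)\in\Gg$, with $t_\infty$ different from these coordinates, which satisfies \eqref{eq:mono} together with $\bar m^2$-almost every pair. Identify $\partial\DD\smallsetminus\{t_\infty\}$ with $\RR$, respecting the orientation, and use the chart $V$ of (2.d) with $\infty=\xi_\infty$. Then, for almost every pair $(t,\xi),(t',\xi')$,
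\begin{equation}\label{eq:order}
t<t'\quad\Longrightarrow\quad\xi,\xi'\in V\ \text{ and }\ \xi'-\xi\in\Omega\,.
\end{equation}

We claim that \eqref{eq:order} holds for all pairs in $\Gg$ with $t,t'\in\RR$. Given such a pair with $t<t'$, choose points $(s_i,\eta_i)$ with
\[
s_0<t<s_1<s_2<t'<s_3\,,\qquad\eta_2-\eta_1\in\Omega\,,
\]
each of which satisfies \eqref{eq:order} against almost every point, in both orders. Almost every point with first coordinate in $(s_0,s_1)$ has its second coordinate in $(\eta_0+\overline\Omega)\cap(\eta_1-\overline\Omega)$. This set is compact, so it contains $\xi$. In the same way $\xi'\in\eta_2+\overline\Omega$. Hence $\xi'-\xi\in\Omega+\overline\Omega=\Omega$, which proves the claim.

For $t_0<t_1<t_2$, the cocycle identity now gives
\[
\beta(\xi_0,\xi_1,\xi_2)=\beta(\infty,\xi_1,\xi_2)-\beta(\infty,\xi_0,\xi_2)+\beta(\infty,\xi_0,\xi_1)=r/2\,.
\]
The other orders follow because $\beta$ is alternating.
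\end{proof}

\begin{lemma}\label{lem:p}
Let $H$ be the closure of $\rho(\Gamma)$. There is a proper continuous homomorphism $p:H\to\PU(1,1)$ with $p\circ\rho=j$ and $\kg|_H=r\,p^*\kd$.
\end{lemma}

\begin{proof}
Let $\hat H$ be the closure of $(j,\rho)(\Gamma)$ in $\PU(1,1)\times G$; it preserves $\Gg$. Let $C$ be the projection of $\Gg$ to $\cs$. By Lemma~\ref{lem:graph}, points of $\Gg$ with distinct first coordinates have distinct second coordinates. So $\Gg$ is the graph of a continuous surjection $\tau:C\to\partial\DD$, and $a\circ\tau=\tau\circ g$ for all $(a,g)\in\hat H$.

Let $(a_n,g_n)\in\hat H$. If $g_n$ converges, then $a_n\circ\tau$ converges uniformly on $C$. So $a_n$ converges uniformly on $\partial\DD$, and hence in $\PU(1,1)$. The same relation shows that $g$ determines $a$. Thus the projection $\hat H\to G$ is injective and proper, and it identifies $\hat H$ with $H$. Let $p$ be the other projection.

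Suppose now that $a_n$ converges. Fix a triple in $\Gg$ whose first coordinates are positively oriented. Its images under $(a_n,g_n)$ subconverge to a triple in $\Gg$ with the same property. By Lemma~\ref{lem:graph}, the second coordinates of all these triples, including the limit, form maximal triples. By (2.a), (2.b) and Lemma~\ref{lem:rank}, the maximal triples form a locally closed orbit with compact stabilizers, so $G$ acts properly on them. Hence $g_n$ subconverges, and $p$ is proper.

Finally let $h_0,h_1,h_2\in H$. The measure $\tau_*m=\zeta_*m$ has no atoms, so \eqref{eq:mono} gives
\[
\beta(h_0m,h_1m,h_2m)=r\,\beta_\DD\big(p(h_0)\tau_*m,\ p(h_1)\tau_*m,\ p(h_2)\tau_*m\big)\,.
\]
By \S~\ref{subsec:cocycles}, the two sides represent $\kg|_H$ and $r\,p^*\kd$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ext}}
If $\rho$ is extremal, then $F$ and $p$ are given by Proposition~\ref{prop:hol} and Lemma~\ref{lem:p}.

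Conversely, let $p$ and $F$ be as in the statement. Put $j=p\circ\rho$ and $g=F^*g_{\rm hyp}=f^2g_{\rm hyp}$. By the Schwarz lemma, $f\leq1$. The visual measures on $\partial\DD$ at the points $F(x)$ form a density for $j$. With the cocycle $\beta_\DD$, it gives equality in Lemma~\ref{lem:iso}, and $\ell=f(x)$. Proposition~\ref{prop:formula} then yields
\begin{equation}\label{eq:area}
\T(\Sigma,\rho)=r\,\T(\Sigma,j)=\frac r{2\pi}\area(S,g)>0\,.
\end{equation}

For $\gamma\in B_R$, the point $j(\gamma)F(0)$ lies in the hyperbolic ball of radius $R$ about $F(0)$. A maximal $1$-separated set of such points has $O(e^R)$ elements. Since $p$ is proper, $\rho(B_R)$ is therefore covered by $O(e^R)$ left translates of a fixed compact set, and $v_g(\rho)\leq1$. By Lemma~\ref{lem:growth} and \eqref{eq:area}, we get $r\,\E(\rho)\leq\T(\Sigma,\rho)$. In view of \eqref{eq:main}, $\rho$ is extremal. It remains to prove (1)--(4).

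\smallskip
(1) The formula for the area is \eqref{eq:area}. The group $p(H)$ is closed, and it is not amenable since $j^*\kd\neq0$. So it is either $\PU(1,1)$, or discrete and equal to $j(\Gamma)$.

In the second case, suppose that $j(\Gamma)$ has a nonempty domain of discontinuity in $\partial\DD$. Then there is an invariant subset of $\partial\DD$ which is neither null nor of full measure. Its harmonic measure, composed with $F$, is a nonconstant bounded harmonic function on $S$. This is impossible, since $S$ has finite area. So $j(\Gamma)$ is finitely generated and of the first kind, and hence is a lattice.

\smallskip
(2) By \eqref{eq:area}, $\rho$ is maximal if and only if $f\equiv1$, that is, if and only if $F$ is an isometry. In that case $j(\gamma)=F\gamma F^{-1}$, so $j$ is injective with discrete image. As $j=p\circ\rho$ and $p$ is continuous, the same holds for $\rho$.

\smallskip
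(4) This is the first assertion of Lemma~\ref{lem:graph}.

\smallskip
(3) Theorem~\ref{thm:all}(3) applies, so only the tube type of $\Yy$ is left to prove. The stabilizer of $\Tt$ is the normalizer of the Lie algebra of $\operatorname{Aut}(\Tt)$ in $\mathfrak g$. It is thus Zariski closed, and it contains the group $H_{\rm nc}$ of \S~\ref{sec:all}. It acts on $\Tt$ with compact kernel, so $H_{\rm nc}\to\operatorname{Aut}(\Tt)^\circ$ has finite kernel. This homomorphism is tight, by (2.c) and the tightness of $H_{\rm nc}$ in $G$. Now (2.f) shows that $\Yy$ is of tube type. \qed

\section{Examples}\label{sec:examples}

Let $\iota:\SU(1,1)^r\to G$ be the homomorphism associated to a maximal polydisk, and let $\Delta$ be its restriction to the diagonal.

\begin{exo}\label{exo:branched}
Let $S'=\Gamma'\backslash\DD$ be a closed surface of genus two, and let $\rho':\Gamma'\to G$ be maximal. Let $q:S\to S'$ be a holomorphic covering of degree $d$ with $b$ simple branch points. Put $\rho=\rho'\circ q_*$.

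By Theorem~\ref{thm:ext}, $\rho'$ has a pair $(p,F')$. The restriction of $p$, together with the composition of $F'$ and a lift of $q$, is then such a pair for $\rho$. So $\rho$ is extremal, and
\[
\frac{\T(\Sigma,\rho)}{r|\chi(\Sigma)|}=\frac{2d}{2d+b}\,.
\]
Such coverings exist for all $d\geq2$ and all even $b\geq0$, so every rational number in $(0,1]$ occurs. If $\Xx$ is of tube type, we can take $\rho'$ Zariski dense by \cite[Theorem~7]{BIW}. Then $\rho$ is Zariski dense too, since $q_*(\Gamma)$ has finite index in $\Gamma'$.

For the metric $g=q^*g_{\rm hyp}$ we have $v_g(\rho)\leq1$ and $\area(S,g)=2\pi\T(\Sigma,\rho)/r$. So Theorem~\ref{thm:all}(1) is an equality for these representations.
\end{exo}

\begin{exo}
Let $j$ be the holonomy of a branched hyperbolic structure on a closed surface, and let $S$ be the underlying Riemann surface. Suppose that $j$ has dense image and lifts to $\tilde\jmath:\Gamma\to\SU(1,1)$. Then $\Delta\circ\tilde\jmath$ is extremal, with the developing map as $F$ and with $p(H)=\PU(1,1)$.
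\end{exo}

\begin{exo}
Let $h:\Gamma\to\SU(1,1)$ lift the inclusion. Let $\rho_k=\iota\circ(h,\dots,h,1,\dots,1)$, with $k$ trivial entries and $0\leq k<r$. Then $\T(\Sigma,\rho_k)=(r-k)|\chi(\Sigma)|$, and $\E(\rho_k)=|\chi(\Sigma)|$ by Theorem~\ref{thm:ineq}(2). The image stabilizes a boundary component of rank $r-k$ and centralizes a split torus of dimension $k$. So both inequalities in Theorem~\ref{thm:all}(2) are attained.

Next let $n:\Gamma\to\SU(1,1)$ be a nontrivial homomorphism with unipotent image, and let $\rho=\iota\circ(h,\dots,h,n)$. Then $\T(\Sigma,\rho)=(r-1)|\chi(\Sigma)|=(r-1)\E(\rho)$. The Zariski closure of the image is not reductive, and its centralizer is not compact. So the threshold in Theorem~\ref{thm:all}(3) cannot be lowered.
\end{exo}

\begin{exo}\label{exo:near}
Suppose that $\partial\Sigma\neq\emptyset$, so that $\Gamma$ is a nonabelian free group. Zariski dense representations are then dense in $\operatorname{Hom}(\Gamma,G)$, and $\T(\Sigma,\cdot)$ is continuous \cite[Theorem~1]{BIW}. By perturbing a maximal representation we obtain Zariski dense $\rho$ for which
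\[
\frac{\T(\Sigma,\rho)}{r\,\E(\rho)}\geq\frac{\T(\Sigma,\rho)}{r\,|\chi(\Sigma)|}
\]
is as close to $1$ as we wish. If $\Xx$ is not of tube type, these representations stabilize no maximal tube type subdomain.
\end{exo}

\begin{thebibliography}{99}

\bibitem{AMN} M.~Adachi, Y.~Matsuda and H.~Nozawa, \emph{Harmonic measures and rigidity for surface group actions on the circle}, preprint, 2022.

\bibitem{BS} I.~Babenko and S.~Sabourau, \emph{Volume entropy semi-norm and systolic volume semi-norm}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem{BBHIW} G.~Ben Simon, M.~Burger, T.~Hartnick, A.~Iozzi and A.~Wienhard, \emph{On weakly maximal representations of surface groups}, J. Differential Geom. \textbf{105} (2017).

\bibitem{Be} A.~Bernig, \emph{Centroid bodies and the convexity of area functionals}, J. Differential Geom. \textbf{98} (2014).

\bibitem{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Volume et entropie minimale des espaces localement sym\'etriques}, Invent. Math. \textbf{103} (1991).

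\bibitem{BCG2} G.~Besson, G.~Courtois and S.~Gallot, \emph{In\'egalit\'es de Milnor--Wood g\'eom\'etriques}, Comment. Math. Helv. \textbf{82} (2007).

\bibitem{BGLPW} J.~Beyrer, O.~Guichard, F.~Labourie, B.~Pozzetti and A.~Wienhard, \emph{Positivity, cross-ratios, photons, and the Collar Lemma}, arXiv:2409.06294.

\bibitem{BGR} O.~Biquard, O.~Garc\'{\i}a-Prada and R.~Rubio, \emph{Higgs bundles, the Toledo invariant and the Cayley correspondence}, J. Topol. \textbf{10} (2017).

\bibitem{BGG} S.~Bradlow, O.~Garc\'{\i}a-Prada and P.~Gothen, \emph{Surface group representations and $\mathrm U(p,q)$-Higgs bundles}, J. Differential Geom. \textbf{64} (2003).

\bibitem{BuI} D.~Burago and S.~Ivanov, \emph{Minimality of planes in normed spaces}, Geom. Funct. Anal. \textbf{22} (2012).

\bibitem{BI} M.~Burger and A.~Iozzi, \emph{Boundary maps in bounded cohomology}, Geom. Funct. Anal. \textbf{12} (2002).

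\bibitem{BILW} M.~Burger, A.~Iozzi, F.~Labourie and A.~Wienhard, \emph{Maximal representations of surface groups: symplectic Anosov structures}, Pure Appl. Math. Q. \textbf{1} (2005).

\bibitem{BIWt} M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Tight homomorphisms and Hermitian symmetric spaces}, Geom. Funct. Anal. \textbf{19} (2009).

\bibitem{BIW} M.~Burger, A.~Iozzi and A.~Wienhard, \emph{Surface group representations with maximal Toledo invariant}, Ann. of Math. \textbf{172} (2010); arXiv:math/0605656.

\bibitem{BP} M.~Burger and M.~B.~Pozzetti, \emph{Maximal representations, non-Archimedean Siegel spaces, and buildings}, Geom. Topol. \textbf{21} (2017).

\bibitem{CLS} R.~Caniato, X.~Li and A.~Song, \emph{Area rigidity for the regular representation of surface groups}, preprint, 2025.

\bibitem{Cl} J.-L.~Clerc, \emph{An invariant for triples in the Shilov boundary of a bounded symmetric domain}, Comm. Anal. Geom. \textbf{15} (2007).

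\bibitem{CO} J.-L.~Clerc and B.~{\O}rsted, \emph{The Gromov norm of the Kaehler class and the Maslov index}, Asian J. Math. \textbf{7} (2003).

\bibitem{CTT} B.~Collier, N.~Tholozan and J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$}, Duke Math. J. \textbf{168} (2019).

\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.

\bibitem{Fr} S.~Frankel, \emph{Harmonic analysis on surface group representations to $\mathrm{Diff}(S^1)$ and Milnor type inequalities}, preprint.

\bibitem{Gr} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{56} (1982).

\bibitem{Ka} A.~Katok, \emph{Entropy and closed geodesics}, Ergodic Theory Dynam. Systems \textbf{2} (1982).

\bibitem{Mo} N.~Monod, \emph{Continuous bounded cohomology of locally compact groups}, Lecture Notes in Math. 1758, Springer, 2001.

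\bibitem{Sa} A.~Sambusetti, \emph{Asymptotic properties of coverings in negative curvature}, Geom. Topol. \textbf{12} (2008).

\bibitem{Th} W.~Thurston, \emph{Three-manifolds, foliations and circles, II}, unfinished manuscript, 1998.

\end{thebibliography}

\end{document}
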